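\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}
\usepackage{enumerate}
\usepackage{float}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\Lk}{\mathfrak k}
\newcommand{\Ll}{\mathfrak l}
\newcommand{\Ld}{\mathfrak d}
\newcommand{\Ln}{\mathfrak n}
\newcommand{\Lp}{\mathfrak p}
\newcommand{\Lu}{\mathfrak u}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]

\title[Negative $\kappa$-nullity in finite volume]{Negative $\kappa$-nullity and totally geodesic\\ foliations in finite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
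We classify the complete Riemannian manifolds of finite volume with nontrivial $\kappa$-nullity, $\kappa<0$, with no restriction on the dimension, the index of nullity or the scalar curvature. Apart from the hyperbolic ones, they are locally isometric to a solvable group of Sol type, or to the unit tangent bundle of a hyperbolic space with a metric from an explicit one-parameter family. We also classify the homogeneous manifolds with nontrivial $\kappa$-nullity, $\kappa<0$. More generally, we determine all totally geodesic foliations of constant negative mixed curvature in finite volume. They arise from Clifford modules or from the symmetric spaces of rank one, and this gives a sharp counterpart of Ferus's estimate in negative curvature.
\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a Riemannian manifold may be far from that of a space form and yet agree with it in certain directions. Let $(M,g)$ be a connected Riemannian $n$-manifold, with curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, and let $\kappa\in\R$. The directions in question form the \emph{$\kappa$-nullity}
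\[ \N_\kappa|_p=\{z\in T_pM: R(x,y)z=\kappa(\langle y,z\rangle x-\langle x,z\rangle y)\ \mbox{for all $x$, $y\in T_pM$}\}, \]
whose dimension we denote by $\nu_\kappa(p)$. This notion goes back to Chern and Kuiper~\cite{CK}, Otsuki~\cite{O} and Gray~\cite{gray}. On the open set where $\nu_\kappa$ is minimal, $\N_\kappa$ is tangent to a totally geodesic foliation with leaves of curvature $\kappa$, and these leaves are complete if $M$ is complete~\cite{maltz}. The basic global problem is to describe the complete manifolds on which $\nu_\kappa$ is everywhere positive.

The answer depends on the sign of $\kappa$. For $\kappa>0$ all Sasakian manifolds are examples, and Moroianu and Semmelmann~\cite{MS} have classified the case in which the foliation is Riemannian. For $\kappa=0$, Florit and Ziller~\cite{FZ} have studied manifolds of finite volume with $\nu_0\geq n-2$, and the homogeneous case is the subject of~\cite{DOV}. For $\kappa<0$, every warped product $\R\times_{e^t}M'$ has $\nu_{-1}>0$, so one needs a global hypothesis such as finite volume or homogeneity. Schmidt and Wolfson~\cite{SW} obtained rigidity results for $3$-manifolds of finite volume. Gorodski and Guimar\~aes~\cite{GG} treated the two extreme cases $\nu_\kappa\geq n-2$ and $\nu_\kappa\equiv1$. In the former they assume homogeneity, or else finite volume together with a condition on the scalar curvature if $n>3$.

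In this paper we solve the problem for $\kappa<0$, both in finite volume and in the homogeneous case, without further hypotheses. After rescaling, $\kappa=-1$.

\subsection{Results on the $(-1)$-nullity}

Two families of examples occur. The first one consists of the solvable Lie groups
\[ \Sol_{k,l}=\bigl(\R\ltimes(\R^k\oplus\R^l),\ dt^2+e^{-2t}|dx|^2+e^{2t}|dy|^2\bigr). \]
The second one lives on the unit tangent bundle $T^1\R H^q$ of the hyperbolic space of curvature $-1$, where $q\geq2$. Write its Sasaki metric as $\eta^2+g_{\mathrm{hor}}+g_{\mathrm{ver}}$. Here $\eta$ is dual to the geodesic spray, $g_{\mathrm{hor}}$ is the rest of the horizontal part, and $g_{\mathrm{ver}}$ is the vertical part. For $b>0$ put
\[ g_b=\eta^2+(1+b)\,g_{\mathrm{hor}}+b\,g_{\mathrm{ver}}. \]

\begin{thm}\label{finvol}
Let $M$ be a complete connected Riemannian $n$-manifold of finite volume with $\nu_{-1}>0$ everywhere. Then either $M$ has constant curvature $-1$, or $n=2q-1\geq3$, $\nu_{-1}\equiv1$, and the universal covering of $M$ is isometric to
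\begin{enumerate}[(a)]
\item $\Sol_{q-1,q-1}$; or
\item the universal covering of $(T^1\R H^q,g_b)$, for a unique $b>0$.
\end{enumerate}
Conversely, the spaces in (a) and (b) have $\nu_{-1}\equiv1$ and admit compact quotients.
\end{thm}

\begin{cor}
Every $M$ as in Theorem~\ref{finvol} is locally homogeneous. If $n$ is even, or if $\nu_{-1}\geq2$ at some point, then $M$ is hyperbolic.
\end{cor}

For $n=3$ we recover the metrics on $E(1,1)$ and $\widetilde{SL(2,\R)}$ listed in~\cite[Table~2]{GG}. For $n\geq4$ and $\nu_{-1}\equiv1$, it is asserted in~\cite[Thm.~1.5]{GG} that only case~(a) occurs. That statement has to be amended, since the unit tangent bundle of any closed hyperbolic manifold of dimension at least $3$ is a counterexample. The metrics $g_b$ themselves are not new. Up to homothety they are the contact metric $(\kappa,0)$-spaces with $\kappa<0$ of~\cite{BKP,boeckx}. Thus a contact structure, which is part of the hypotheses in those papers, is here part of the conclusion.

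The next result was known for $\nu_{-1}=n-2$~\cite[Thm.~1.4(c)]{GG}.

\begin{thm}\label{homog}
A simply-connected homogeneous Riemannian manifold has $\nu_{-1}>0$ if and only if it is isometric to $\R H^n$, to $\Sol_{k,l}$ with $k$, $l\geq1$, or to the universal covering of some $(T^1\R H^q,g_b)$.
\end{thm}

\subsection{Results on totally geodesic foliations}\label{sec:results}

We will deduce Theorem~\ref{finvol} from a classification under a much weaker curvature condition. Let $\Delta$ be the tangent distribution of a smooth totally geodesic foliation of dimension $d\geq1$ and codimension $m\geq1$, and put $\D=\Delta^\perp$. The foliation has \emph{mixed curvature~$\kappa$} if every plane spanned by a vector of $\Delta$ and a vector of $\D$ has sectional curvature~$\kappa$. Nothing is required of the curvature of the leaves. This is the setting of a classical theorem of Ferus~\cite{ferus}: if $\kappa>0$ and the leaves are complete, then $d\leq\rho(m)-1$. Here $\rho$ is the Radon-Hurwitz function, so $\rho(m)-1$ is the maximal number of anticommuting complex structures on $\R^m$. (Bazaikin~\cite{baz} has recently shown that the estimate fails for variable positive mixed curvature, even on closed manifolds.) For $\kappa=-1$ there is no such estimate, as $\R H^n$ has totally geodesic foliations of every dimension. In finite volume, however, all examples can be listed. They are of two kinds.

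\emph{Clifford models.} A \emph{Clifford system} is a linear map $v\mapsto P_v$ from $\R^d$ to the symmetric $m\times m$ matrices such that $P_v^2=|v|^2I$. The $P_v$ are automatically traceless if $d\geq2$. Together with their commutators they span the Lie algebra of a connected group $L\subset GL(m,\R)$, which is isomorphic to $Spin_0(d,1)$ (to $\R$ if $d=1$). We let $\Sol(P)$ be the space $(L\ltimes\R^m)/(L\cap SO(m))$, with the invariant metric given at the base point by $|(P_v,y)|^2=|v|^2+|y|^2$. The leaves are the translates of the $L$-orbit of the base point. For $d=1$ these are the groups $\Sol_{k,l}$.

\emph{Rank one models.} Let $\F=\R$, $\mathbb C$, $\mathbb H$ or $\mathbb O$, let $d=\dim_\R\F$, and let $q\geq2$, with $q=2$ if $\F=\mathbb O$. Normalize the metric $g_0$ of $\F H^q$ so that the maximum of its sectional curvature is $-1$. Let $\Lambda(\F,q)$ be the bundle of $\F$-lines $\ell$ tangent to $\F H^q$, taken with an orientation if $\F=\R$. It is foliated by the tangent lifts of the totally geodesic submanifolds $\F H^1$. The Levi-Civita connection splits its tangent space at $\ell$ into $\ell$, $\ell^\perp$ and the tangent space of the fiber. For $b>0$ we put
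\[ g_b=g_0|_\ell+(1+b)\,g_0|_{\ell^\perp}+b\,g_{\mathrm{ver}}, \]
where $g_{\mathrm{ver}}$ is the metric of the fiber for which the Hopf map from the unit sphere is a Riemannian submersion. Note that $\Lambda(\R,q)=T^1\R H^q$.

\begin{table}[H]
$\begin{array}{|c|c|c|c|}
\hline
\F & \Lambda(\F,q) & d & m\\ \hline
\R & SO_0(q,1)/SO(q-1) & 1 & 2(q-1)\\
\mathbb C & SU(q,1)/S(U(q-1)\times U(1)\times U(1)) & 2 & 4(q-1)\\
\mathbb H & Sp(q,1)/(Sp(q-1)\times Sp(1)\times Sp(1)) & 4 & 8(q-1)\\
\mathbb O & F_4^{-20}/Spin(8) & 8 & 16\\ \hline
\end{array}$
\smallskip
\caption{}\label{table}
\end{table}

\begin{thm}\label{fol}
Let $M$ be a connected Riemannian manifold of finite volume, endowed with a totally geodesic foliation with complete leaves and mixed curvature~$-1$. Then $M$ is locally isometric, as a foliated manifold, to
\begin{enumerate}[(a)]
\item $\Sol(P)$ for a traceless Clifford system $P$, if $\D$ is integrable;
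\item one of the spaces $(\Lambda(\F,q),g_b)$, if $\D$ is not integrable.
\end{enumerate}
If $M$ is complete, its universal covering is isometric to that of the model. Conversely, the foliation of each of these models is totally geodesic with mixed curvature $-1$, and descends to a complete quotient manifold of finite volume.
\end{thm}

\begin{cor}\label{RH}
A foliation as in Theorem~\ref{fol} with dimension $d$ and codimension $m$ exists if and only if $m$ is even and
\[ d\leq\rho(m/2)+1. \]
If $d\geq2$, its leaves have constant curvature $-4$. If $\D$ is not integrable, then $d=1$, $2$, $4$ or $8$.
\end{cor}

\subsection{On the proofs}

We first show that the splitting tensor satisfies the Clifford relations. The use of finite volume and Poincar\'e recurrence in this step follows~\cite{SW,FZ,GG}. The key step comes next. The entries of the splitting tensor turn out to be Killing forms on the leaves, and this forces the leaves to have curvature $-4$. The geodesic flow of the foliation is then hyperbolic, with constant rates. It therefore preserves a connection of the type introduced by Kanai~\cite{kanai}, which yields a transitive Lie algebra. This device is standard in the rigidity theory of Anosov flows on compact manifolds~\cite{BFL,sad,fang}. We give a direct argument, since $M$ need not be compact or even complete, and since we must recover the metric as well as the flow.

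\section{Preliminaries}\label{prelim}

Throughout this section, $\Delta$ is tangent to a totally geodesic foliation of $M$ with complete leaves and mixed curvature $-1$, and $d$, $m\geq1$. Superscripts $v$ and $h$ denote the components in $\Delta$ and $\D$. The \emph{splitting tensor} assigns to $T\in\Delta$ the endomorphism $C_TX=-(\nabla_XT)^h$ of $\D$. The \emph{Bott connection}
\begin{equation}\label{bott}
\nabla^\circ_TX=[T,X]^h=\nabla_TX+C_TX\qquad(T\in\Gamma(\Delta),\ X\in\Gamma(\D))
\end{equation}
is flat along each leaf.

Let $\pi:U\Delta\to M$ be the unit sphere bundle of $\Delta$. The geodesic flow restricts to a complete flow $\varphi_t$ on $U\Delta$. Fix $T\in U\Delta$, and let $\gamma$ be its geodesic. Along $\gamma$ the splitting $\Delta\oplus\D$ is parallel and is preserved by the Jacobi operator, which equals $-I$ on $\D$. A tangent vector to $U\Delta$ at $T$ is the same as a Jacobi field $Y$ coming from a variation of $\gamma$ by unit speed geodesics of leaves. These are the Jacobi fields such that $\langle Y',\gamma'\rangle=0$ and $Y^h$ is $\nabla^\circ$-parallel. The components $Y^v$ and $Y^h$ are Jacobi fields as well. In a parallel frame we thus have $Y^h(t)=J(t)Y^h(0)$ and
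\begin{equation}\label{J}
J(t)=\cosh t\,I-\sinh t\,C_T,\qquad C(t):=C_{\gamma'(t)}=-J'(t)J(t)^{-1}.
\end{equation}
Being a parallel transport for $\nabla^\circ$, the operator $J(t)$ is invertible, so $\det J(t)>0$.

Let $\mu$ be the measure on $U\Delta$ of the metric $|Y(0)|^2+|Y'(0)^v|^2$. It is finite if $M$ has finite volume. By Liouville's theorem for the leaves, the Jacobian of $\varphi_t$ at $T$ with respect to $\mu$ is $\det J(t)$.

For the rest of this section we assume one of the following:
\begin{enumerate}
\item[(F)] $M$ has finite volume;
\item[(H)] $M$ is homogeneous and $\Delta=\N_{-1}$.
\end{enumerate}

\begin{lem}\label{eigen}
For every $T\in U\Delta$, the complex eigenvalues of $C_T$ belong to $\{1,-1\}$. In case (F) the two multiplicities are equal, and $\varphi_t$ preserves $\mu$.
\end{lem}

\begin{proof}
For $\lambda\in\mathbb C$ put $f_\lambda(t)=\frac{1-\lambda}2e^t+\frac{1+\lambda}2e^{-t}$. Then $\det J(t)$ is the product of the $f_\lambda(t)$ over the eigenvalues of $C_T$.

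Assume (F). If the eigenvalue $1$ has multiplicity less than $m/2$, then $\det J(t)\to\infty$ as $t\to+\infty$. Since $\int\det J(t)\,d\mu=\mu(U\Delta)<\infty$ for all $t$, Fatou's lemma shows that this happens only on a null set. As $C_{-T}=-C_T$, the same holds for the eigenvalue $-1$. Hence the characteristic polynomial of $C_T$ is $(x^2-1)^{m/2}$ almost everywhere, and everywhere by continuity. In particular $\det J\equiv1$.

Assume (H). Let $\bar R$ be the difference between $R$ and the curvature tensor of constant curvature $-1$. It satisfies the second Bianchi identity, and $\bar R(T,\cdot)=0$ for $T\in\Gamma(\Delta)$. Therefore
\[ \nabla_T(\bar R(X,Y))=\bar R([T,X],Y)+\bar R(X,[T,Y]). \]
View $\bar R$ along $\gamma$, in a parallel frame, as a family of symmetric operators $\bar R_t$ on $\Lambda^2\D$. The identity says that $\bar R_t\circ\Lambda^2J(t)=\bar R_0$. So the $\bar R_t$ have the same image, hence the same kernel $\mathcal K$, and $\Lambda^2J(t)$ preserves $\mathcal K$. By homogeneity they also have the same spectrum. Thus $\Lambda^2J(t)$ has determinant $1$ on $\Lambda^2\D/\mathcal K$.

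Let $V_\lambda\subset\D\otimes\mathbb C$ be the generalized eigenspaces of $C_T$. The joint generalized eigenspaces of the commuting operators $\Lambda^2J(t)$ are the $V_\lambda\wedge V_{\lambda'}$, with eigenvalues $f_\lambda f_{\lambda'}$. Since $\Delta$ is the whole nullity, for each eigenvalue $\lambda$ some $V_\lambda\wedge V_{\lambda'}$ is not contained in $\mathcal K\otimes\mathbb C$. Hence $f_\lambda$ divides $1$ in the ring $\mathbb C[e^t,e^{-t}]$, which forces $\lambda=\pm1$.
\end{proof}

Call a function or tensor field on $U\Delta$ \emph{natural} if it is invariant under the isometries of $M$ preserving $\Delta$. All those considered below are canonically built from $g$ and $\Delta$, so they are natural.

\begin{lem}\label{rec}
Let $f\geq0$ be a natural continuous function on $U\Delta$. The set of $T$ such that $f(\varphi_tT)\to\infty$ as $t\to+\infty$ or as $t\to-\infty$ has empty interior. In particular, if $f(\varphi_tT)=e^{c(T)t}f(T)$ for all $t$ and $T$, with $c$ continuous, then $cf\equiv0$.
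\end{lem}

\begin{proof}
In case (F) the set is null, by Lemma~\ref{eigen} and the Poincar\'e recurrence theorem. In case (H) the function $f$ takes all its values on one fiber of $\pi$, so it is bounded.
\end{proof}

\begin{prop}\label{cliff}
For all $S$, $T\in\Delta_p$ and $p\in M$ we have
\begin{equation}\label{clifford}
C_SC_T+C_TC_S=2\langle S,T\rangle I.
\end{equation}
\end{prop}

\begin{proof}
It suffices to show that $C_T^2=I$ for unit $T$. On the generalized eigenspace of $1$, write $C_T=I+Q$ with $Q$ nilpotent. By~(\ref{J}), on this subspace
\[ C(t)=I+e^{2t}Q\,(I-e^t\sinh t\,Q)^{-1}. \]
If $Q\neq0$, choose $X$ with $QX\neq0$ and $Q^2X=0$. Then $C(t)X=X+e^{2t}QX$, so $|C(t)|\to\infty$ as $t\to+\infty$. Likewise, replacing $T$ by $-T$, a nontrivial Jordan block for the eigenvalue $-1$ gives $|C(t)|\to\infty$ as $t\to-\infty$. By Lemmas~\ref{eigen} and~\ref{rec}, the open set where $C_T^2\neq I$ is empty.
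\end{proof}

It follows that $J(t)=e^{-tC_T}$, and that $C_{\gamma'}$ is parallel along $\gamma$. For $j=\pm1$ we set
\[ \D_j=\D_j(T)=\ker(C_T+jI). \]
The splitting $\D=\D_1\oplus\D_{-1}$ need not be orthogonal. Along $\gamma$ it is parallel for both $\nabla$ and $\nabla^\circ$. The $\nabla^\circ$-parallel sections of $\D_j$ are the fields $e^{jt}X(t)$, where $X$ is a $\nabla$-parallel section of $\D_j$.

\section{The homogeneous models}\label{models}

In this section we prove the existence statements of Theorem~\ref{fol}. Write a model as a homogeneous space with Lie algebra $\Lg$, isotropy algebra $\Lh$ and base point $o$. Regard the metric at $o$ as a bilinear form $\langle\,,\rangle$ on $\Lg$ with kernel $\Lh$.

For $\Sol(P)$, let $H=P_v$, where $v$ is any unit vector. The leaf through $o$ is the symmetric space of $L$. It has curvature $-4$ if $d\geq2$, because $[[P_u,P_v],P_v]=4P_u$ for orthonormal $u$, $v$.

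For $\Lambda(\F,q)$, let $\Lg=\Lu\oplus\Lp$ be the Cartan decomposition of the isometry algebra of $\F H^q$ at the foot point of $o=\ell$, with involution $\theta$. Let $H$ be any unit vector in $\ell\subset\Lp$.

In both cases $\ad H$ has eigenspaces $\Lg_j$ with $j\in\{0,\pm1,\pm2\}$, and we put
\begin{equation}\label{ld}
\Ll=\Lg_{-2}\oplus\Lg_0\oplus\Lg_2,\qquad\Ld=\Lg_{-1}\oplus\Lg_1.
\end{equation}
Then $\Delta_o=\Ll/\Lh$ and $\D_o=\Ld$. For $\Sol(P)$ we have $\Ld=\R^m$. For $\Lambda(\F,q)$, let $B$ be the multiple of the Killing form with $B(H,H)=1$, and let $(X,Y)=-B(X,\theta Y)$. Then $\ell=\Ll\cap\Lp$ and $\ell^\perp=\Ld\cap\Lp$, while $\Ld\cap\Lu$ is tangent to the fiber. So the model is described by
\begin{equation}\label{gb}
\begin{gathered}
\Lh=\Ll\cap\Lu,\qquad\langle\Ll,\Ld\rangle=0,\qquad\langle\,,\rangle=(\,,)\ \mbox{ on }\Ll\cap\Lp,\\
\langle\,,\rangle=(b+\tfrac12)(\,,)+\tfrac12B\ \mbox{ on }\Ld.
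\end{gathered}
\end{equation}

\begin{prop}\label{exist}
The foliation of each model is totally geodesic and has mixed curvature $-1$. If $d=1$, then $\Delta\subset\N_{-1}$.
\end{prop}

\begin{proof}
The automorphism of $\Lg$ equal to $I$ on $\Ll$ and to $-I$ on $\Ld$ preserves $\Lh$ and $\langle\,,\rangle$. It induces an isometry $s$ near $o$ whose fixed point set is the local leaf. Hence the leaves are totally geodesic.

For $X\in\Lg_i$ and $Y\in\Lg_j$, with $i$, $j\in\{\pm1\}$, we have
\begin{equation}\label{HXY}
\langle H,[X,Y]\rangle=(i-j)\langle X,Y\rangle.
\end{equation}
Indeed, for $\Sol(P)$ both sides vanish. For $\Lambda(\F,q)$ the left-hand side is $B(H,[X,Y])=iB(X,Y)$, which is zero if $i=j$ and equals $2i\langle X,Y\rangle$ if $i=-j$, by~(\ref{gb}).

Denote by $X^*$ the Killing field induced by $X$. Koszul's formula for Killing fields and~(\ref{HXY}) give, at $o$,
\[ 2\langle\nabla_{H^*}X^*,Y^*\rangle=-\langle[H,X],Y\rangle-\langle[H,Y],X\rangle-\langle H,[X,Y]\rangle=-2i\langle X,Y\rangle. \]
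Moreover $\nabla_{H^*}X^*\in\D_o$, since $s$ reverses this vector. The isometries $\exp tH$ translate the geodesic $\gamma(t)=\exp tH\cdot o$ and multiply $X^*$ by constants. Therefore $\nabla_{\gamma'}X^*=-iX^*$ all along $\gamma$, and the Jacobi equation yields $R(X^*,\gamma')\gamma'=-X^*$. So the mixed curvature is $-1$.

Let $d=1$ and $X$, $Y\in\D_o$. The vector $R(X,Y)H$ is fixed by $s$ and orthogonal to $H$, so it vanishes. Together with $R(X,H)H=-X$, this says that $H\in\N_{-1}$.
\end{proof}

Clearly $\D$ is integrable in $\Sol(P)$, and by~(\ref{HXY}) it is not integrable in $\Lambda(\F,q)$. The proof also shows that the eigenspaces of $C_H$ are $\Lg_1$ and $\Lg_{-1}$. In $\Lambda(\F,q)$ all their principal angles have cosine $1/(2b+1)$, by~(\ref{gb}). Hence $b$ is an invariant of the foliated metric.

\begin{prop}\label{lattice}
The spaces $\Lambda(\F,q)$ and $\Sol_{k,k}$ have compact foliated quotients. If $d\geq2$, then $\Sol(P)$ has foliated quotients of finite volume.
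\end{prop}

\begin{proof}
For $\Lambda(\F,q)$, use a torsion-free cocompact lattice in the isometry group of $\F H^q$~\cite{borel}. The mapping torus of the sum of $k$ copies of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is a quotient of $\Sol_{k,k}$ (cf.~\cite{GG}).

Let $d\geq2$. If $P_1,\ldots,P_d$ generate a Clifford system on $\R^m$, then $P_2P_3,\ldots,P_2P_d$ are anticommuting complex structures on $\ker(P_1-I)$, which has dimension $m/2$. Thus $d\leq\rho(m/2)+1$. Conversely, under this inequality there are anticommuting orthogonal complex structures $A_3,\ldots,A_d$ on $\R^{m/2}$ with integer matrices~\cite{GP}. Then
\begin{equation}\label{integral}
P_1=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\quad P_2=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad P_i=\begin{pmatrix}0&A_i\\-A_i&0\end{pmatrix}
\end{equation}
is an integral Clifford system. For the least admissible $m$ it is irreducible, and every irreducible system is equivalent to it or to its negative. So every Clifford system is integral in a suitable basis. The semisimple group $L$ is then the identity component of a real algebraic group defined over $\mathbb Q$, and $L\cap GL(m,\mathbb Z)$ is a lattice in $L$~\cite{BHC}. If $\Gamma$ is a torsion-free subgroup of finite index in it, then $\Gamma\ltimes\mathbb Z^m$ acts freely on $\Sol(P)$ with quotient of finite volume.
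\end{proof}

\section{Foliations of mixed curvature $-1$}

We return to the setting of section~\ref{prelim} and prove the following result.

\begin{prop}\label{main}
Under (F) or (H), the foliated manifold $M$ is locally isometric to some $\Sol(P)$ or to some $(\Lambda(\F,q),g_b)$.
\end{prop}

\subsection{The curvature of the leaves}

\begin{lem}\label{minus4}
If $d\geq2$, the leaves have constant curvature $-4$.
\end{lem}

\begin{proof}
Regard $C$ as a $1$-form on a leaf with values in the flat bundle $(\mathrm{End}\,\D,\nabla^\circ)$. By~(\ref{bott}), its covariant derivative is
\begin{equation}\label{N}
N(T,S)=(\nabla_TC)_S+[C_T,C_S].
\end{equation}
Since $C_{\gamma'}$ is parallel along geodesics, $N$ is skew-symmetric. In other words, the entries of $C$ in a $\nabla^\circ$-parallel frame are Killing forms of the leaf. Differentiating $C_S^2=|S|^2I$, we see that $N(T,S)$ anticommutes with $C_S$. By skew-symmetry it also anticommutes with $C_T$.

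Let $T=\gamma'$ be the velocity of a unit speed geodesic of the leaf, and let $S_1,\ldots,S_{d-1}$ be a parallel orthonormal frame of $\Delta\cap T^\perp$. Put $c_i=C_{S_i}$, and denote $\nabla^\circ_T$ by a dot. Killing fields restrict to Jacobi fields, so
\begin{equation}\label{killing}
\dot c_i=N(T,S_i),\qquad\ddot c_i=-C_{R(S_i,T)T}.
\end{equation}
An operator $A$ that anticommutes with $C_T$ consists of two blocks $A^{(j)}:\D_{-j}\to\D_j$, $j=\pm1$. This applies to $c_i$ and $\dot c_i$. Consider
\[ W_j=\sum_i\dot c_i^{(j)}\wedge c_i^{(j)}\in\Lambda^2\mathrm{Hom}(\D_{-j},\D_j), \]
which depends only on $T\in U\Delta$. By~(\ref{killing}) and the symmetry of the Jacobi operator, $\dot W_j=0$. Hence $|W_j|\circ\varphi_t=e^{4jt}|W_j|$, and Lemma~\ref{rec} gives $W_j=0$.

Since $C_S$ is invertible for $S\neq0$, both $\D_{\pm1}$ are nonzero and the blocks $c_1^{(j)},\ldots,c_{d-1}^{(j)}$ are linearly independent. By Cartan's lemma there are symmetric endomorphisms $U_j$ of $\Delta\cap T^\perp$ such that $N(T,S)^{(j)}=C_{U_jS}^{(j)}$. Write $U_j=U-jZ$ with $U$ and $Z$ symmetric. As $C_T=-jI$ on $\D_j$, we obtain
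\[ N(T,S)=C_{US}+C_TC_{ZS}\qquad(S\perp T). \]

Let $S\perp T$ be a unit vector, and let $S'$ be the component of $ZS$ orthogonal to $S$. By~(\ref{clifford}),
\[ 0=N(T,S)C_S+C_SN(T,S)=2\langle US,S\rangle I+2C_TC_{S'}C_S. \]
The square of $C_TC_{S'}C_S$ is $-|S'|^2I$. Thus $\langle US,S\rangle^2=-|S'|^2$, and both sides vanish. It follows that $U=0$ and $Z=zI$, where $z$ is a continuous function on $U\Delta$.

Now $\dot c_i=zC_Tc_i$. Differentiating again and using~(\ref{killing}), we get
\[ \dot z\,C_TC_{S_i}=-C_{R(S_i,T)T+z^2S_i}. \]
The square of the left-hand side is $-\dot z^2I$, and that of the right-hand side is a nonnegative multiple of $I$. Hence $z$ is invariant under the flow and $R(S_i,T)T=-z^2S_i$.

Finally, (\ref{N}) gives $\nabla_Tc_i=(z-2)C_Tc_i$. So the positive function $f=\sum_i|c_i^{(1)}|^2$ satisfies $f\circ\varphi_t=e^{-2(z-2)t}f$. By Lemma~\ref{rec}, $z=2$.
\end{proof}

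\subsection{An invariant connection}

By Lemma~\ref{minus4} and the end of section~\ref{prelim}, there is a smooth $\varphi_t$-invariant splitting
\[ T(U\Delta)=E_{-2}\oplus E_{-1}\oplus E_0\oplus E_1\oplus E_2, \]
where $E_j$ consists of the Jacobi fields of the form $e^{jt}X(t)$ with $X$ parallel. The line $E_0$ is spanned by the generator $\xi$ of the flow. At $T$, the differential $\pi_*$ maps $E_{\pm1}$ isomorphically onto $\D_{\pm1}$, and each of $E_{\pm2}$ isomorphically onto $\Delta\cap T^\perp$. If $d=1$, then $E_{\pm2}=0$ and $\pi$ is a double covering.

Let $\hat g$ be the Riemannian metric on $U\Delta$ that agrees with $\pi^*g$ on each $E_j$ and makes the $E_j$ mutually orthogonal. The flow multiplies lengths in $E_j$ by $e^{jt}$. The difference $\pi^*g-\hat g$ only pairs $E_j$ with $E_{-j}$, and it is invariant under the flow.

We define a connection $\hat\nabla$ preserving each $E_j$. Let $X\in\Gamma(E_i)$ and $Y$, $Z\in\Gamma(E_j)$. If $i=j$, let $\hat\nabla_XY$ be the $E_j$-component of the Levi-Civita derivative for $\hat g$. If $i\neq j$, put
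\[ 2\hat g(\hat\nabla_XY,Z)=X\hat g(Y,Z)+\hat g([X,Y],Z)-\hat g([X,Z],Y). \]
This is a $\hat g$-metric connection. It is unchanged if $\hat g$ is multiplied by a different constant on each $E_j$, so it is invariant under $\varphi_t$. Since $\mathcal L_\xi\hat g=2j\hat g$ on $E_j$, the definition gives
\begin{equation}\label{xi}
\hat\nabla\xi=0,\qquad\hat\nabla_\xi Y=[\xi,Y]+jY\quad\mbox{for $Y\in\Gamma(E_j)$}.
\end{equation}

\begin{lem}\label{parallel}
The torsion $\hat T$ and the curvature $\hat R$ of $\hat\nabla$, as well as $\pi^*g$, are $\hat\nabla$-parallel. Moreover $\hat T(\xi,Y)=jY$ and $\hat R(\xi,Y)=0$ for $Y\in E_j$.
\end{lem}

\begin{proof}
Give weight $j$ to $E_j$ and weight $-j$ to $E_j^*$. This grades all tensor bundles, and $\hat\nabla$ preserves the grading. Let $\tau$ be a natural flow-invariant tensor field. Its component $\tau_k$ of weight $k$ satisfies $|\tau_k|\circ\varphi_t=e^{kt}|\tau_k|$, so $\tau$ has weight zero by Lemma~\ref{rec}. Then $\hat\nabla_\xi\tau=\mathcal L_\xi\tau=0$ by~(\ref{xi}). The tensor $\hat\nabla\tau$ is natural and invariant too, so it also has weight zero. This means that $\hat\nabla_X\tau=0$ for $X\in E_j$, $j\neq0$. Hence $\tau$ is parallel.

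We apply this to $\hat T$, $\hat R$ and $\pi^*g-\hat g$. The formula for $\hat T(\xi,Y)$ follows from~(\ref{xi}). Since $\hat R$ has weight zero, $\hat R(\xi,Y)$ maps $E_i$ into $E_{i+j}$. It also preserves $E_i$, so it vanishes.
\end{proof}

\subsection{The transitive Lie algebra}

Fix $T\in U\Delta$, and let $V$ be the tangent space of $U\Delta$ at $T$. We write $\langle\,,\rangle$ for the semidefinite form $\pi^*g$ on $V$. Let $\Lk$ be the Lie algebra of the $\hat g$-skew endomorphisms of $V$ that preserve each $E_j$ and annihilate $\pi^*g$, $\hat T$ and $\hat R$. By Lemma~\ref{parallel} it contains all $\hat R(X,Y)$.

We use Nomizu's description of connections with parallel torsion and curvature (\cite{nomizu}; see also~\cite[Ch.~X, \S2]{KN}). It says that $\Lg=\Lk\oplus V$ is a Lie algebra, with
\[ [A,X]=AX,\qquad[X,Y]=-\hat R(X,Y)-\hat T(X,Y)\qquad(A\in\Lk,\ X,Y\in V), \]
and that $\Lg$ acts transitively near $T$, with isotropy algebra $\Lk$, preserving the parallel tensors annihilated by $\Lk$.

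The kernel of $\pi^*g$ is tangent to the fibers of $\pi$, and $\pi_*^{-1}\Delta=E_{-2}\oplus E_0\oplus E_2$. So the action descends to a transitive action by Killing fields near $p=\pi(T)$, which preserves $\Delta$ and has isotropy algebra
\[ \Lh=\Lk\oplus\ker\pi_*. \]
Put $H=-\xi$. By Lemma~\ref{parallel}, the eigenspaces of $\ad H$ are $\Lg_0=\Lk\oplus\R H$ and $\Lg_j=E_j$ for $j\neq0$. With the notation~(\ref{ld}) we have $\Delta_p=\Ll/\Lh$ and $\D_p=\Ld$. The data $(\Lg,\Lh,\Ll,\langle\,,\rangle)$ determine the foliated metric near $p$. By parallel transport they are the same at all points of a component of $U\Delta$, and each component projects onto $M$. It remains to identify these data.

The $1$-form $\eta=\pi^*g(\xi,\cdot)$ is the restriction of the Liouville form, so $d\eta(X,Y)=\langle X',Y\rangle-\langle X,Y'\rangle$ in terms of Jacobi fields. As $\eta$ is parallel, we also have $d\eta=\eta\circ\hat T$. Hence
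\begin{equation}\label{bracket}
[X,Y]\in2j\langle X,Y\rangle H+\Lk\qquad(X\in\Lg_j,\ Y\in\Lg_{-j},\ j\neq0).
\end{equation}

Let $B$ be the Killing form of $\Lg$, rescaled by a positive constant so that $B(H,H)=1$. Since $\Lk$ consists of skew endomorphisms preserving each $E_j$, the form $B$ is negative definite on $\Lk$, and $B(H,\Lk)=0$. Applying $B(H,\cdot)$ to~(\ref{bracket}), we find
\begin{equation}\label{BXY}
B(X,Y)=2\langle X,Y\rangle\qquad(X\in\Lg_j,\ Y\in\Lg_{-j},\ j\neq0).
\end{equation}
In particular $B$ is nondegenerate on $\Lg_0$ and on $\Lg_2\oplus\Lg_{-2}$. So the kernel $\Ln$ of $B$, which is a graded ideal, lies in $\Ld$.

\subsection{The case $\Ln\neq0$}

We have $[\Ld,\Ln]\subset\Ll\cap\Ln=0$. So, for $X\in\Lg_1$ and $Y\in\Lg_{-1}$, the element $[X,Y]$ acts trivially on $\Ln$. Take its trace on a nonzero graded piece $\Ln\cap\Lg_j$. Elements of $\Lk$ have trace zero there, so~(\ref{bracket}) gives $\langle X,Y\rangle=0$. By~(\ref{BXY}) we conclude that $\Ln=\Ld$, and this ideal is Abelian.

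As $\pi^*g$ is parallel, $\D_1$ and $\D_{-1}$ are orthogonal for every unit vector of $\Delta$. Thus $P_v:=C_v$, $v\in\Delta_p$, is a Clifford system on $\D_p$.

The Killing fields induced by $\Ln$ commute. They span $\D$ near $p$, because they do so at $p$ and $\Ln$ is an ideal. They preserve $\Delta$, so they are $\nabla^\circ$-parallel along the leaves. In the local coordinates $(v,y)\mapsto\exp(y)\cdot\exp_p(v)$, with $v\in\Delta_p$ and $y\in\Ln$, the leaves are therefore the level sets of $y$, and the metric is
\[ g_{\mathrm{leaf}}+|e^{-P_v}dy|^2. \]
Here $g_{\mathrm{leaf}}$ is the metric of curvature $-4$ in normal coordinates (or $dv^2$ if $d=1$). In the corresponding coordinates, $\Sol(P)$ has the same metric.

\subsection{The case $\Ln=0$}

Now $\Lg$ is semisimple. Since $\ad H$ is diagonalizable over $\R$, there is a Cartan decomposition $\Lg=\Lu\oplus\Lp$, with involution $\theta$, such that $H\in\Lp$. The signature of $B$ on $\Lg_0$ shows that $\Lg_0\cap\Lp=\R H$ and $\Lg_0\cap\Lu=\Lk$. So $\Lg$ has real rank one. A compact ideal would lie in $\Lk$ and act trivially on $V$, so $\Lg$ is simple.

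By the classification in rank one (see~\cite{helgason}), $\Lg$ is the isometry algebra of some $\F H^q$, with $\dim\Lg_2=\dim_\R\F-1$. Thus $\dim_\R\F=d$. Moreover $\Lk$ acts irreducibly on $\Lg_{\pm1}$, and it acts on $\Lg_{\pm2}$ as the full algebra $\mathfrak{so}(d-1)$. Put $(X,Y)=-B(X,\theta Y)$. By irreducibility, $\langle\,,\rangle=a_\pm(\,,)$ on $\Lg_{\pm1}$ for some constants $a_\pm>0$. We are free to conjugate $\theta$ by $e^{t\ad H}$, which multiplies $\theta|_{\Lg_j}$ by $e^{-2jt}$. We use this freedom to reach~(\ref{gb}).

If $d=1$, then $\Lh=\Lk=\Ll\cap\Lu$ and $\Ll\cap\Lp=\R H$. We choose $\theta$ so that $a_+=a_-$.

Let $d\geq2$. Then $\ker\pi_*=\{X-\sigma X:X\in\Lg_2\}$, where the isomorphism $\sigma:\Lg_2\to\Lg_{-2}$ is defined by $\pi_*\sigma X=\pi_*X$. It is $\Lk$-equivariant. As $d-1\in\{1,3,7\}$, the commutant of $\mathfrak{so}(d-1)$ is $\R$, so $\sigma=c\,\theta$ on $\Lg_2$ for a constant $c$. By~(\ref{BXY}),
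\[ 2\langle X,X\rangle=2\langle X,\sigma X\rangle=B(X,\sigma X)=-c\,(X,X). \]
Hence $c<0$, and we choose $\theta$ so that $c=-1$. Then $\Lh=\Ll\cap\Lu$. For $X\in\Lg_2$ we also get
\[ \langle X-\theta X,X-\theta X\rangle=4\langle X,X\rangle=2(X,X)=(X-\theta X,X-\theta X), \]
so $\langle\,,\rangle=(\,,)$ on $\Ll\cap\Lp$. For $X\neq0$, the one-parameter group generated by $X+\theta X\in\Lh$ preserves both inner products on $\Ld$. It rotates the plane spanned by $H$ and $X-\theta X$, so one of its elements sends $H$ to $-H$ and exchanges $\Lg_1$ with $\Lg_{-1}$. Therefore $a_+=a_-$ again.

In both cases, write $a_+=a_-=b+\frac12$. By~(\ref{BXY}), $\langle\,,\rangle=(b+\frac12)(\,,)+\frac12B$ on $\Ld$. Positivity on $\Ld\cap\Lu$ gives $b>0$. This is~(\ref{gb}), and Proposition~\ref{main} is proved.

\subsection{Conclusion}

Under the hypotheses of Theorem~\ref{fol}, Proposition~\ref{main} provides the local model, and in case~(a) the system $P$ is traceless by Lemma~\ref{eigen}. A locally homogeneous metric is real analytic. So if $M$ is complete, a local isometry with the model extends to an isometry of the universal coverings. Together with section~\ref{models}, this proves Theorem~\ref{fol}.

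As for Corollary~\ref{RH}, $m$ is even by Lemma~\ref{eigen}. The inequality follows from~(\ref{clifford}) as in the proof of Proposition~\ref{lattice}. Every admissible pair $(d,m)$ is realized by a quotient of $\Sol_{m/2,m/2}$ or of $\Sol(P)$, with $P$ as in~(\ref{integral}). The remaining assertions follow from Lemma~\ref{minus4} and Table~\ref{table}.

\section{Manifolds with $(-1)$-nullity}

We begin with Theorem~\ref{homog}. Let $M$ be simply-connected and homogeneous, with $0<\nu_{-1}<n$. Then $\Delta=\N_{-1}$ satisfies~(H). If $d\geq2$, its leaves would have curvature $-1$, contrary to Lemma~\ref{minus4}. So $\nu_{-1}=1$. By Proposition~\ref{main}, $M$ is isometric to some $\Sol_{k,l}$ or to the universal covering of some $(T^1\R H^q,g_b)$. In the former case $k$, $l\geq1$, since otherwise $M=\R H^n$.

Conversely, these spaces have $\nu_{-1}>0$ by Proposition~\ref{exist}. None of them is hyperbolic. Indeed, the Gauss equation shows that $\Sol_{k,l}$ has planes of curvature $+1$. For $q\geq3$, the manifold $T^1\R H^q$ is simply-connected and not contractible. Finally, $T^1\R H^2$ has compact quotients whose fundamental group has nontrivial center. By the previous paragraph, all these spaces have $\nu_{-1}\equiv1$.

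We turn to Theorem~\ref{finvol}. Assume that $M$ does not have constant curvature $-1$. Then the minimum $d$ of $\nu_{-1}$ satisfies $0<d<n$. Let $\Omega$ be a connected component of the open set where $\nu_{-1}=d$. It has finite volume. By~\cite{maltz}, $\N_{-1}|_\Omega$ is tangent to a totally geodesic foliation with complete leaves, and its mixed curvature is $-1$. As before, Lemma~\ref{minus4} forces $d=1$. By Theorem~\ref{fol}, $\Omega$ is locally isometric to $\Sol_{q-1,q-1}$ or to some $(T^1\R H^q,g_b)$, where $n=2q-1$.

In particular, the curvature tensors at the points of $\Omega$ lie in a single $O(n)$-orbit. This orbit is closed, so $\nu_{-1}=1$ on the closure of $\Omega$ as well. Hence $\Omega$ is open and closed, that is, $\Omega=M$, and Theorem~\ref{fol} identifies the universal covering. The parameter $b$ is unique, because the metric determines the foliation and hence the angles computed in section~\ref{models}. Compact quotients are given by Proposition~\ref{lattice}. Theorem~\ref{finvol} is proved.

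\begin{thebibliography}{BKP95}

\bibitem[Baz26]{baz}
Y.~Bazaikin, \emph{Positive mixed curvature and Ferus's dimension bound for totally geodesic foliations}, arXiv:2606.21610, 2026.

\bibitem[BFL92]{BFL}
Y.~Benoist, P.~Foulon, and F.~Labourie, \emph{Flots d'Anosov \`a distributions stable et instable diff\'erentiables}, J. Amer. Math. Soc. \textbf{5} (1992), 33--74.

\bibitem[BHC62]{BHC}
A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. (2) \textbf{75} (1962), 485--535.

\bibitem[BKP95]{BKP}
D.~E. Blair, T.~Koufogiorgos, and B.~J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem[Boe00]{boeckx}
E.~Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. \textbf{44} (2000), 212--219.

\bibitem[Bor63]{borel}
A.~Borel, \emph{Compact Clifford-Klein forms of symmetric spaces}, Topology \textbf{2} (1963), 111--122.

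\bibitem[CK52]{CK}
S.-S. Chern and N.~H. Kuiper, \emph{Some theorems on the isometric imbedding of compact Riemann manifolds in Euclidean space}, Ann. of Math. (2) \textbf{56} (1952), 422--430.

\bibitem[DOV22]{DOV}
A.~J. Di~Scala, C.~Olmos, and F.~Vittone, \emph{Homogeneous Riemannian manifolds with non-trivial nullity}, Transform. Groups \textbf{27} (2022), 31--72.

\bibitem[Fan04]{fang}
Y.~Fang, \emph{Smooth rigidity of uniformly quasiconformal Anosov flows}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1937--1959.

\bibitem[Fer70]{ferus}
D.~Ferus, \emph{Totally geodesic foliations}, Math. Ann. \textbf{188} (1970), 313--316.

\bibitem[FZ20]{FZ}
L.~A. Florit and W.~Ziller, \emph{Manifolds with conullity at most two as graph manifolds}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{53} (2020), 1313--1333.

\bibitem[GG22]{GG}
C.~Gorodski and F.~Guimar\~aes, \emph{The $\kappa$-nullity of Riemannian manifolds and their splitting tensors}, arXiv:2204.04551. Statements are quoted from the version of April 2022.

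\bibitem[GP74]{GP}
A.~V. Geramita and N.~J. Pullman, \emph{A theorem of Hurwitz and Radon and orthogonal projective modules}, Proc. Amer. Math. Soc. \textbf{42} (1974), 51--56.

\bibitem[Gra66]{gray}
A.~Gray, \emph{Spaces of constancy of curvature operators}, Proc. Amer. Math. Soc. \textbf{17} (1966), 897--902.

\bibitem[Hel78]{helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Kan88]{kanai}
M.~Kanai, \emph{Geodesic flows of negatively curved manifolds with smooth stable and unstable foliations}, Ergodic Theory Dynam. Systems \textbf{8} (1988), 215--239.

\bibitem[KN69]{KN}
S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, vol.~II, Interscience, 1969.

\bibitem[Mal72]{maltz}
R.~Maltz, \emph{The nullity spaces of curvature-like tensors}, J. Differential Geom. \textbf{7} (1972), 519--523.

\bibitem[MS11]{MS}
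A.~Moroianu and U.~Semmelmann, \emph{Clifford structures on Riemannian manifolds}, Adv. Math. \textbf{228} (2011), 940--967.

\bibitem[Nom54]{nomizu}
K.~Nomizu, \emph{Invariant affine connections on homogeneous spaces}, Amer. J. Math. \textbf{76} (1954), 33--65.

\bibitem[Ots54]{O}
T.~Otsuki, \emph{Isometric imbedding of Riemann manifolds in a Riemann manifold}, J. Math. Soc. Japan \textbf{6} (1954), 221--234.

\bibitem[Sad05]{sad}
V.~Sadovskaya, \emph{On uniformly quasiconformal Anosov systems}, Math. Res. Lett. \textbf{12} (2005), 425--441.

\bibitem[SW14]{SW}
B.~Schmidt and J.~Wolfson, \emph{Three-manifolds with constant vector curvature}, Indiana Univ. Math. J. \textbf{63} (2014), 1757--1783.

\end{thebibliography}

\end{document}
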